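\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vj}{\mathbf{j}}

\begin{document}

\title{Closed-form on-site interaction energy in a Mott insulator\\ for Feshbach resonances of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the on-site interaction energy $U$ of two atoms in a deep cubic lattice is tied to their free-space phase shift by a single closed-form condition, at every order in the anharmonicity. We give this condition explicitly through second order. For lattice depth $V_0E_\text{r}$ and on-site frequency $\omega$ its error is of order $V_0^{-3/2}\hbar\omega$, compared with $V_0^{-1/2}\hbar\omega$ for the effective harmonic model of Secker \emph{et al.} and $V_0^{-1}\hbar\omega$ for first-order perturbation theory. The error bound extends to short-range coupled-channels potentials. Away from isolated level crossings it is uniform in the width of the resonance, and it includes the attractive branch at unitarity. At $V_0=35$ the formula accounts for the deviation of about $0.8\%$ found numerically by Secker \emph{et al.}, and we estimate its own truncation error at $0.05\%$.
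\end{abstract}

\maketitle

\section{Introduction}

A doubly occupied site of a Mott insulator isolates one pair of atoms in a well-defined motional state. Spectroscopy of the on-site interaction energy $U$ is therefore a sensitive probe of interatomic potentials, and for $^7$Li it has reached a systematic uncertainty of $0.1$~kHz~\cite{Amato,Secker}. To use such data in a coupled-channels fit one needs a relation between $U$ and the $s$-wave phase shift $\delta(k)$ that is as accurate as the measurement and cheap to evaluate.

For a harmonic well this relation is the formula of Busch \emph{et al.}~\cite{Busch}, with the phase shift taken at the self-consistent collision energy~\cite{Bolda,Blume}. A lattice site is anharmonic, and it couples relative and center-of-mass (c.m.) motion. The coupled problem can be solved numerically, by diagonalization in one or a few wells~\cite{Deuretzbacher,Grishkevich,Revuelta} or from the scattering equations of the infinite lattice~\cite{Wouters,Buchler,Wall,Adlong}. Simpler descriptions treat the anharmonicity in first-order perturbation theory~\cite{Mentink}, or rescale the harmonic result to reproduce the Hubbard value of $U$ at weak coupling~\cite{Schneider,Secker}.

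The closest earlier work is that of Secker, Amato-Grill, Ketterle and Kokkelmans~\cite{Secker}. Their effective harmonic model reads
\begin{equation}\label{eq:eh}
-\frac{\ell_\text{eff}}{\sqrt2}\,k\cot\delta(k)=f\!\left(\frac{U_\text{eh}}{2\hbar\omega_\text{eff}}\right),
\qquad f(\nu)=\frac{\Gamma(-\nu)}{\Gamma(-\nu-\frac12)}\,.
\end{equation}
Here $1/\ell_\text{eff}=\sqrt{2\pi}\int w_0^4\,dx$ is fixed by the one-dimensional Wannier function $w_0$, $\omega_\text{eff}=\hbar/(m\ell_\text{eff}^2)$, and the collision energy is counted from the lowest c.m. band. (We use the sign convention of Ref.~\cite{Busch} and normalize $\omega_\text{eff}$ so that the Hubbard limit is exact.) They tested this model numerically at a depth of $35$ recoil energies $E_\text{r}$. They assigned it an error of up to $1.3\%$ for scattering lengths $|a_S|<0.05\,d$, with $d$ the lattice constant. They also noted that it violates the boundary condition in excited c.m. channels, which could matter near narrow resonances, and that their proposed remedies would give up the single matching condition.

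In this paper we show that a single condition can be kept. The excited channels can be eliminated order by order in
\begin{equation}
\eta=\frac{1}{8\sqrt{V_0}}\,,
\end{equation}
where $V_0$ is the depth in units of $E_\text{r}$. At every order the lattice enters only through $f$, its derivatives and rational functions. Our main formula, Eq.~(\ref{eq:main}), is the second-order condition. It is two orders more accurate than Eq.~(\ref{eq:eh}) and one order more accurate than the method of Ref.~\cite{Mentink}. For example, on the attractive branch at unitarity it gives
\begin{equation}\label{eq:unit}
\frac{U}{E_\text{r}}=-2\sqrt{V_0}+\frac45+\frac{437-102\ln2}{1400\sqrt{V_0}}+O(V_0^{-1})\,.
\end{equation}
To our knowledge neither the second-order condition nor an error bound uniform in the resonance width has been given for the lattice problem before. We first solve the contact problem, then connect it to a coupled-channels potential, and finally discuss the consequences for $^7$Li.

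\section{Theory}

We consider two atoms of mass $m$ in the infinite lattice $V_0E_\text{r}(\sin^2k_\text{r}x+\sin^2k_\text{r}y+\sin^2k_\text{r}z)$. We use units $\hbar=m=\omega=1$, where $\hbar\omega=2\sqrt{V_0}E_\text{r}$, and coordinates $\mathbf r_{1,2}=(\mathbf R\mp\mathbf r)/\sqrt2$. Then $H=H_0+V_\text{int}(r)$ with
\begin{align}
H_0&=\sum_{a=1}^3\left[\frac{P_a^2}{2}+W(X_a)+\frac{p_a^2}{2}+c(X_a)W(x_a)\right],\\
c(X)&=\cos(4\sqrt\eta X)\,,\qquad
W(x)=\frac{1-c(x)}{16\eta}=\frac{x^2}{2}-\frac23\eta x^4+\frac{16}{45}\eta^2x^6-\dots
\end{align}
The interaction is an isotropic Hermitian coupled-channels potential with one open channel. Beyond a range $r_0\le1$ it reduces to the threshold energies, and the closed channels have decay lengths of at most $r_0$. All channels feel the same lattice. The contact interaction is included as the case $r_0=0$.

We work with states that are even in every $X_a$ and $x_a$. The c.m. states of one well are $\phi_\vj$, with $2j_a$ quanta along axis $a$ and energy $\mathcal E_\vj$, and we write $|\vj|=\sum_a|j_a|$. These states, their energies and the noninteracting pair energy $E(0)$ are taken as perturbation series in $\eta$. The series are the asymptotic expansions of the corresponding Wannier functions and band energies~\cite{DLMF,Simon}, so exact band values may be used in the final formulas. We define
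\begin{equation}
E=E(0)+U\,,\qquad u=\frac U2\,,\qquad k_\vj^2=E-\mathcal E_\vj\,,\qquad
\alpha_\vj=-\frac{k_\vj\cot\delta(k_\vj)}{\sqrt2}\,.
\end{equation}
Thus the free-space solution at collision energy $k_\vj^2$, continued inward from $r>r_0$, is proportional to $1/r-2\alpha_\vj+O(r)$. This also defines $\alpha_\vj$ for $k_\vj^2<0$.

The statement we will derive is the following. Fix an order $p$, a compact range of $u$ within $u<1$, and a number $\gamma>0$. Assume that the low excited c.m. channels are off resonance,
\begin{equation}\label{eq:nonres}
|\alpha_\vj-f(u-|\vj|)|\ge\gamma\qquad\text{for }1\le|\vj|\le p\,,
\end{equation}
where $\alpha_\vj=\infty$ is allowed. Then, for sufficiently small $\eta$, every solution $E$ of the order-$p$ matching condition~(\ref{eq:allorders}) belongs to a normalized state $\hat\Psi$, localized on one site, with
\begin{equation}\label{eq:bound}
\|(H-E)\hat\Psi\|\le K\left(\eta^{p+1}+\eta\,r_0^{3/2}+r_0^2\right).
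\end{equation}
The constant $K$ and the admissible range of $\eta$ depend only on $p$, $\gamma$ and the range of $u$. They are otherwise independent of the potential, and in particular of the resonance width. Equation~(\ref{eq:bound}) bounds both the distance from $E$ to the spectrum of $H$ and the rms spread of the energy of $\hat\Psi$ about $E$. Tunneling is included in this remainder. For $p=2$ the right-hand side is $O(\eta^3+r_0^2)$, by Young's inequality.

\subsection{Contact interaction}

As in Refs.~\cite{Wouters,Buchler,Jachymski}, we reduce the problem to a matrix in the c.m. channels. For a source in channel $\vj$ we define
\begin{equation}\label{eq:outer}
\Psi_\vj=(H_0-E)^{-1}\,2\pi\delta^3(\mathbf r)\,\phi_\vj
\;\xrightarrow{\,r\to0\,}\;\sum_\vi\phi_\vi(\mathbf R)\left(\frac{\delta_{\vi\vj}}{r}-2F_{\vi\vj}(u)\right),
\end{equation}
with the resolvent expanded in $\eta$ at fixed $u$. For $u<0$ each order can be written as an integral over imaginary time, as is done for harmonic traps~\cite{Idziaszek}. Although c.m. and relative motion are coupled, $e^{-tH_0}$ factorizes over the three axes, so that
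\begin{equation}\label{eq:F}
F_{\vi\vj}=-\pi\,\text{f.p.}\!\int_0^\infty dt\,e^{Et}\prod_{a=1}^3\kappa_{i_aj_a}(t)\,,\qquad
\kappa_{ij}=\langle\phi_i,x=0|e^{-tH_\text{1D}}|\phi_j,x=0\rangle\,.
\end{equation}
Here $H_\text{1D}$ is one term of the sum in $H_0$. The finite part f.p. removes the $t^{-3/2}$ singularity, which produces the $1/r$ term of Eq.~(\ref{eq:outer}). Other values of $u$ follow by analytic continuation.

Let $\tau=2t$, $z=e^{-\tau}$ and $q=z/(1-z)$. We write $(a)_m$ for the rising and $\ff nm$ for the falling factorial. At $\eta=0$ we have $\kappa_{ij}=\delta_{ij}\pi^{-1/2}e^{-t}z^j(1-z)^{-1/2}$. The binomial series and the beta integral give
\begin{align}
\sum_n\frac{(a)_n}{n!}\,\ff nm z^n&=(a)_m\,q^m(1-z)^{-a}\,,\label{eq:binom}\\
-\frac{1}{2\sqrt\pi}\,\text{f.p.}\!\int_0^\infty d\tau\,\frac{e^{u\tau}\tau^lq^m}{(1-z)^{3/2}}&=\partial_u^l\,\frac{\ff um f(u)}{(3/2)_m}\,.\label{eq:beta}
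\end{align}
A further factor $z$ in the integrand shifts $u$ to $u-1$. In particular $F_{\vi\vj}=\delta_{\vi\vj}f(u-|\vj|)$ at $\eta=0$, which is the result of Ref.~\cite{Busch}.

Two properties hold at all orders. First, in the Dyson series for $\kappa_{ij}$ the relative coordinate is Gaussian, pinned to zero at times $0$ and $t$, with covariance
\begin{equation}
C(s,s')=\frac{\sinh s\,\sinh(t-s')}{\sinh t}\,,\qquad s\le s'\,.
\end{equation}
By Wick's theorem each order of $\kappa_{ij}$, divided by the harmonic $\kappa_{00}$, is a finite sum of powers of $t$ and $e^{\pm t}$ over a power of $1-z$. Only nonnegative integer powers of $z$ occur, because the unperturbed even levels are $1+2n$. Each order is therefore a polynomial in $\tau$, $q$ and $z$. Since
\begin{equation}
f_1(u)\equiv f(u-1)=\frac{u}{u+\frac12}f(u)\,,
\end{equation}
Eq.~(\ref{eq:beta}) expresses each order of $F_{\vi\vj}$ through finitely many derivatives of $f$, with coefficients rational in $u$.

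Second, there is the selection rule
\begin{equation}\label{eq:select}
F_{\vi\vj}=O(\eta^{|\vi-\vj|})\,.
\end{equation}
To see this, consider the generator of the unitary transformation that diagonalizes $P^2/2+W$. Its $\eta^m$ term has degree $2m+2$ in the ladder operators, so a commutator with it raises the degree by at most $2m$. The $\eta^m$ term of $c(X)$ has degree $2m$, and this bound is therefore preserved by the transformation. Hence $\langle\phi_i|c|\phi_j\rangle=O(\eta^{|i-j|})$, and $c$ is the only coupling between the channels.

We now compute $\kappa_{00}$ through $\eta^2$ and $\kappa_{10}$ through $\eta$, and drop higher orders in the rest of this subsection. We begin with the operator $p^2/2+W$. Following Miller and Good~\cite{Miller}, we write its decaying solution as $\psi=\zeta'^{-1/2}\psi_N^\text{HO}(\zeta(x))$, where $\psi_N^\text{HO}$ is the decaying oscillator solution at an arbitrary energy $N$. The Schr\"odinger equation at energy $e_N$ becomes
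\begin{equation}
\zeta'^2(\zeta^2-2N)-\frac{\zeta'''}{2\zeta'}+\frac{3\zeta''^2}{4\zeta'^2}=2(W-e_N)\,.
\end{equation}
Comparing the coefficients of $x^6$, $x^4$, $x^2$ and $1$ gives
\begin{align}
\zeta&=\left[1-\frac N2\eta-\left(\frac58N^2+\frac3{16}\right)\eta^2\right]x-\frac\eta6(1+N\eta)x^3+\frac{\eta^2}{120}x^5\,,\\
e_N&=N-\eta\left(N^2+\tfrac14\right)-\eta^2\left(N^3+\tfrac34N\right).\label{eq:eN}
\end{align}
The second line is the known Mathieu series~\cite{DLMF}, and $\mathcal E_\vj=\sum_ae_{2j_a+1/2}$. A single atom has $2\eta$ in place of $\eta$, so $E(0)=3-6\eta-12\eta^2$.

The Green function at the origin is $-\psi(0)/\psi'(0)$, which is the oscillator value divided by $\zeta'(0)$. Taking residues at $N=2n+\frac12$, we find that the density of the $n$th even state at the origin is its oscillator value $\pi^{-1/2}(\frac12)_n/n!$ times
\begin{equation}\label{eq:weight}
\frac{\partial_Ne_N}{\zeta'(0)}=1-\frac32\eta N-\eta^2\left(\frac{25}8N^2+\frac9{16}\right).
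\end{equation}

Within the lowest c.m. channel the relative Hamiltonian is $p^2/2+\bar cW$, with $\bar c=\langle\phi_0|c|\phi_0\rangle$. Rescaling $x$ shows that Eqs.~(\ref{eq:eN}) and (\ref{eq:weight}) apply with $\eta\to\eta/\sqrt{\bar c}$, multiplied by $\bar c^{1/2}$ and $\bar c^{1/4}$ respectively. The same scaling and the Hellmann-Feynman theorem give $\langle\phi_0|W|\phi_0\rangle=\frac14+O(\eta^2)$, and thus $\bar c=1-4\eta+O(\eta^3)$. Propagation within this channel therefore contributes
\begin{align}
\bar\kappa_{00}&=\frac{e^{-E(0)t/3}}{\sqrt\pi}\sum_n\frac{(\frac12)_n}{n!}\,z^n\,e^{\bar L_n+\tau\bar d_n}\,,\nonumber\\
\bar L_n&=-\eta\left(3n+\tfrac74\right)-\eta^2\left(17n^2+\tfrac{29}2n+\tfrac{41}8\right),\qquad
\bar d_n=\eta(2n^2+3n)+\eta^2\left(4n^3+3n^2+\tfrac72n-1\right).
\end{align}

The coupling between $j=0$ and $j=1$ is $-2\sqrt2\,\eta x^2$ to leading order. Acting once, it gives
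\begin{equation}\label{eq:k10}
\frac{\kappa_{10}}{\bar\kappa_{00}}=2\sqrt2\,\eta\int_0^tds\,e^{-2s}C(s,s)=\frac{\eta}{\sqrt8}\,(1+z-2\tau q)\,.
\end{equation}
Acting twice, it gives the only remaining second-order term of $\kappa_{00}$,
\begin{align}
\frac{\kappa_{00}}{\bar\kappa_{00}}-1
&=8\eta^2\int_{0<s<s'<t}ds\,ds'\,e^{-2(s'-s)}\left[C(s,s)C(s',s')+2C(s,s')^2\right]\nonumber\\
&=\frac{\eta^2}{2(1-z)^2}\Big\{(1+10z+z^2)[001]-(2+10z)[011]+(1+2z)[111]\nonumber\\
&\hspace{3.5cm}+(2+z)[002]-(10+2z)[012]+6[022]\Big\}\nonumber\\
&=\eta^2\left[\frac{\tau^2}4(q+3q^2)+\tau\left(1+\frac{33}4q+\frac{45}4q^2\right)-\frac72-\frac{45}4q+\frac z8\right].\label{eq:k00}
\end{align}
In the middle step we expanded the integrand in exponentials of the three time intervals. The symbol $[abc]$ is the second divided difference of $y\mapsto e^{-\tau y}$ at the points $a,b,c$. For example, $[001]=\tau-1+z$ and $[012]=(1-z)^2/2$.

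By Eq.~(\ref{eq:binom}), the factors $q$ and $q^2$ may be replaced by $2n$ and $\frac43\ff n2$ inside the sum over $n$. We obtain
\begin{align}
\kappa_{00}&=\frac{e^{-E(0)t/3}}{\sqrt\pi}\left(1+\frac{\eta^2z}8\right)\sum_n\frac{(\frac12)_n}{n!}\,z^n
\exp\left[L_n+\tau d_n+\frac{\eta^2\tau^2}2(2\ff n2+n)\right],\nonumber\\
L_n&=-\eta\left(3n+\tfrac74\right)-\eta^2\left(17\ff n2+54n+\tfrac{69}8\right),\qquad
d_n=\eta(2\ff n2+5n)+\eta^2(4\ff n3+30\ff n2+27n)\,.
\end{align}
For $t\to\infty$, $e^{E(0)t/3}\kappa_{ij}$ tends to the product of the overlaps of $\phi_i$ and $\phi_j$ with $w_0(X/\sqrt2)^2$. Summing the squared overlaps, with the help of Eq.~(\ref{eq:k10}), gives the Wannier integral
\begin{equation}\label{eq:I}
I\equiv\frac1{\ell_\text{eff}}=e^{L_0}\left(1+\frac{\eta^2}8\right)=\exp\left(-\frac74\eta-\frac{17}2\eta^2\right).
\end{equation}

Next we form $\kappa_{00}^3$ and collect the terms with fixed $n=n_1+n_2+n_3$. Their total harmonic weight is $(\frac32)_n/n!$. By Eq.~(\ref{eq:binom}), averages at fixed $n$ are $\langle\prod_a n_a^{\underline{m_a}}\rangle=\ff nm\prod_a(\frac12)_{m_a}/(\frac32)_m$, with $m=\sum_am_a$. For $T_m=\sum_an_a^{\underline m}$ this yields
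\begin{equation}
\langle T_2\rangle=\tfrac35\ff n2\,,\qquad\langle T_3\rangle=\tfrac37\ff n3\,,\qquad
\text{Var}\,T_2=\tfrac4{525}\,n(n-1)(2n+3)(2n+5)\,.
\end{equation}
The only first-order term of the exponent that varies at fixed $n$ is $2\eta\tau T_2$. We therefore average the exponent and add half the variance of this term. Equations~(\ref{eq:binom}) and (\ref{eq:beta}) then turn $\tau^lQ(n)$ into $\partial_u^l[Q(u)f(u)]$ for every polynomial $Q$. With the index $1$ denoting any of the three channels $|\vj|=1$, the result is
\begin{align}
F_{00}&=I^3\left\{\sum_{l=0}^2\frac{\partial_u^l}{l!}\left[D^le^{-M}f\right]+\eta^2\left[\frac12(\sigma f)''+\frac38(f_1-f)\right]\right\},\label{eq:F00}\\
F_{10}&=F_{01}=\frac{\eta}{\sqrt8}\,g\,,\qquad g(u)=f+f_1-\frac43(uf)'\,,\label{eq:g}
\end{align}
where
\begin{align}
M(u)&=3\eta u+\tfrac35\eta^2u(17u+73)\,,\qquad
D(u)=\tfrac15\eta u(6u+19)+\tfrac37\eta^2u(4u^2+30u+29)\,,\\
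\sigma(u)&=\tfrac1{525}\,u\,(64u^3+192u^2+614u-345)\,.\label{eq:sigma}
\end{align}
By Lagrange's inversion formula, the sum over $l$ equals, to this order,
\begin{equation}\label{eq:lagrange}
\frac{e^{-M(\nu)}f(\nu)}{1-D'(\nu)}\qquad\text{with}\qquad u=\nu-D(\nu)\,.
\end{equation}
Since $D(0)=0$, both expressions are analytic at $u=0$ after multiplication by $u$. They then agree up to $O(\eta^3)$ uniformly in our range of $u$.

\subsection{Connection to a coupled-channels model}

We now impose in each c.m. channel the boundary condition at its own collision energy. At every order, the only singularity of the resolvent for $u<1$ is a simple pole at $u=0$, whose residue is proportional to the projector on the noninteracting ground state. With $\beta_\vj=\lim_{u\to0}F_{\vj0}/F_{00}=O(\eta^{|\vj|})$, the combinations $u\Psi_0$ and $\Psi_\vj-\beta_\vj\Psi_0$ are therefore regular for all $u<1$. We truncate these combinations at order $\eta^p$ and set
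\begin{equation}
\Psi=u\Psi_0+\sum_{1\le|\vj|\le p}b_\vj\,(\Psi_\vj-\beta_\vj\Psi_0)\,.
\end{equation}
Near $r=0$ this behaves as $\sum_\vi\phi_\vi\,(\xi_\vi/r-2\chi_\vi)$. Up to $O(\eta^{p+1})$,
\begin{equation}\label{eq:data}
\xi_0=u-\sum_\vj\beta_\vj b_\vj\,,\qquad\xi_\vj=b_\vj\,,\qquad
\chi_\vi=uF_{\vi0}+\sum_\vj(F_{\vi\vj}-\beta_\vj F_{\vi0})\,b_\vj\,.
\end{equation}

The conditions $\chi_\vj=\alpha_\vj\xi_\vj$ for $1\le|\vj|\le p$ are a finite linear system for the $b_\vj$. Its matrix is diagonal up to $O(\eta)$, with entries $\alpha_\vj-f(u-|\vj|)$. By Eq.~(\ref{eq:nonres}) its Neumann series converges for small $\eta$, uniformly in the potential, and Eq.~(\ref{eq:select}) gives $b_\vj=O(\eta^{|\vj|})$. In all channels with $|\vi|>p$ both $\xi_\vi$ and $\chi_\vi$ are then $O(\eta^{p+1})$. What remains is one closed-form equation,
\begin{equation}\label{eq:allorders}
\chi_0=\alpha_0\,\xi_0\,.
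\end{equation}
The vector $(\xi_0,\chi_0)=(u,uf)+O(\eta)$ is bounded away from zero. Below we use only that it is parallel to $(1,\alpha_0)$ up to an angle $O(\eta^{p+1})$. Zeros and poles of the scattering length thus need no separate treatment.

To derive Eq.~(\ref{eq:bound}), we first note that each order of $\Psi$ solves an oscillator equation whose source is a polynomial times lower orders. It contains finitely many c.m. oscillator states and partial waves, and it has Gaussian decay. Taylor's theorem for the cosines then gives $\|(H_0-E)\Psi\|=O(\eta^{p+1})$ on $r>0$, for the full periodic $H_0$.

We remove the $O(\eta^{p+1})$ mismatch in the boundary conditions by adding a term $[\delta\xi(\mathbf R)/r-2\delta\chi(\mathbf R)]e^{-r^2}$ to $\Psi$. On $r>0$ this adds a square-integrable residual of the same order. After this step the boundary data lie in the channels $|\vj|\le p$ and satisfy $\chi_\vj=\alpha_\vj\xi_\vj$ exactly, with each $\phi_\vj$ truncated at order $\eta^p$. The norm of $\Psi$ is bounded below, since its zeroth order is nonzero and continuous in $u$. This proves Eq.~(\ref{eq:bound}) for the contact interaction.

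For $r_0>0$, let $\varphi_\vj(r)$ be the exact free-space coupled-channels solution at energy $k_\vj^2$. Let $\varphi_\vj^\text{out}$ be its open component, continued inward from $r>r_0$. The matching conditions allow us to normalize it to $\varphi_\vj^\text{out}=\xi_\vj/r-2\chi_\vj+O(r)$. Up to normalization we take
\begin{equation}
\hat\Psi=\sum_{|\vj|\le p}\phi_\vj\varphi_\vj+(1-\theta)\,Y\,,\qquad
Y=\Psi-\sum_{|\vj|\le p}\phi_\vj\varphi_\vj^\text{out}\,,
\end{equation}
where $\theta$ is a fixed smooth function of $r/r_0$, equal to one for $r<r_0$ and zero for $r>2r_0$.

For $r<r_0$, and everywhere in the closed channels, only the first sum is present. It solves the Schr\"odinger equation except for the $O(\eta^{p+1})$ truncation of $\phi_\vj$ and the potential $\sum_ac(X_a)W(x_a)$, which is bounded in modulus by $r^2/2$. The residual is thus $O(\eta^{p+1}+r_0^2)$ times the norm of this part of the state. This holds however large the closed-channel fraction is, which is why the resonance width does not enter.

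In the open channel at $r>r_0$ the state is $\Psi-\theta Y$, so it remains to estimate $Y$ at small $r$. Solving the oscillator equations by power series in each partial wave shows that $\Psi=\mathcal A/r+\mathcal B$, with $\mathcal A$ and $\mathcal B$ analytic and even in each $x_a$. The terms of order $1/r$ and $r^0$ in the Schr\"odinger equation fix the quadratic part of $\mathcal A$ and the isotropic quadratic part of $\mathcal B$. The coupling $cW=O(r^2)$ does not enter at these orders, so these parts cancel in $Y$ up to $O(\eta^{p+1})$. The $d$-wave quadratic part of $\mathcal B$ is $O(\eta)$, because the zeroth order is isotropic. Hence
\begin{equation}
Y=O(\eta^{p+1}r+\eta r^2+r^3)\,,
\end{equation}
with the corresponding bounds on derivatives and Gaussian decay in $\mathbf R$. On the shell $r_0<r<2r_0$ this gives $\|(H_0-E)\theta Y\|=O(\eta^{p+1}r_0^{1/2}+\eta r_0^{3/2}+r_0^{5/2})$. The norm of $\Psi$ on $r>2$ is bounded below, and Eq.~(\ref{eq:bound}) follows.

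Finally we evaluate Eq.~(\ref{eq:allorders}) for $p=2$. The channels with $|\vj|=2$ affect $\xi_0$ and $\chi_0$ only at order $\eta^4$. With $b_1=uF_{10}/(\alpha_1-f_1)+O(\eta^2)$, Eq.~(\ref{eq:data}) gives
\begin{equation}
(\xi_0,\chi_0)=(u,uF_{00})+3b_1\,(-\beta_1,\,F_{10}-\beta_1f)+O(\eta^3)\,.
\end{equation}
The cross product of $(u,uf)$ with the second term is $3b_1uF_{10}$. A shift $u\to u+\delta u$ in the first term produces the cross product $u^2f'\delta u$. The factor
\begin{equation}
u^2f'=-\frac1{2\sqrt\pi}\sum_{n\ge0}\frac{(\frac32)_n}{n!}\frac{u^2}{(n-u)^2}
\end{equation}
never vanishes, so the excited channels are equivalent to the shift $\delta u=3F_{10}^2/[f'(\alpha_1-f_1)]$. The last bracket of Eq.~(\ref{eq:F00}) can be converted into a shift in the same way. Calling the total shift $\eta^2\Delta$ and using Eq.~(\ref{eq:lagrange}), we obtain $\alpha_0=I^3e^{-M(\nu)}f(\nu)/[1-D'(\nu)]$ with $u=\nu-D(\nu)-\eta^2\Delta$.

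We factor out $\rho=[1-D'(0)]/I^2$, expand the rest to second order and restore units. The matching condition becomes
\begin{subequations}\label{eq:main}
\begin{align}
-\frac{\ell_\text{eff}}{\sqrt2}\,k_0\cot\delta(k_0)&=A(\nu)\,f(\nu)\,,\\
U&=2\hbar\omega_\text{eff}\,\rho\left\{\nu-\frac65\eta\nu^2-\eta^2\left[\frac{12}{175}\nu^2(25\nu+254)+\Delta(\nu)\right]\right\},
\end{align}
\end{subequations}
where $\hbar^2k_j^2/m=E(0)+U-\mathcal E_j$ and
\begin{align}
\rho&=\exp\left(-\frac3{10}\eta-\frac{927}{350}\eta^2\right),\qquad
A(\nu)=\frac1\rho\exp\left[-\frac35\eta\nu-\frac3{175}\eta^2\nu(127\nu+523)\right],\\
\Delta(\nu)&=\frac1{f'}\left[\frac12(\sigma f)''+\frac38\left(f_1-f+\frac{g^2}{\tilde\alpha_1-f_1}\right)\right],\qquad
\tilde\alpha_1=-\frac{\ell_\text{eff}\,k_1\cot\delta(k_1)}{\sqrt2\,A(\nu)}\,.\label{eq:Delta}
\end{align}
All functions are evaluated at $\nu$, with $g$ and $\sigma$ given in Eqs.~(\ref{eq:g}) and (\ref{eq:sigma}). Under condition~(\ref{eq:nonres}), using $\tilde\alpha_1$ in place of $\alpha_1$ changes $U$ only by $O(\eta^3)\hbar\omega$. Equation~(\ref{eq:main}) requires one more phase shift than Eq.~(\ref{eq:eh}), and reduces to it when the explicit $\eta$ terms are dropped.

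For a contact interaction $\tilde\alpha_1=f(\nu)$, so Eq.~(\ref{eq:main}) gives both $a_S$ and $U$ explicitly in terms of $\nu$. The equations $f(u)=f(u-1)$ and $f(u)=f(u-2)$ have only the solutions $u=\frac12$ and $u=\frac14$, respectively, in $u<1$. Condition~(\ref{eq:nonres}) then excludes only neighborhoods of $U=\hbar\omega$ and $U=\hbar\omega/2$. These are the known crossings with c.m.-excited dimers~\cite{Mentink,Kestner,Sala}.

At $\nu=-\frac12$ we have $f=0$, $f'=-\sqrt\pi$, $f''=4f'\ln2$, $f_1=\sqrt\pi/2$ and $g=-\sqrt\pi/6$. Hence $\Delta=-\frac{89}{50}+\frac{204}{175}\ln2$, which gives Eq.~(\ref{eq:unit}), or equivalently
\begin{equation}\label{eq:Eunit}
\frac{E}{\hbar\omega}=2-\frac{14}5\eta-\frac{352+408\ln2}{175}\,\eta^2+O(\eta^3)\,.
\end{equation}
This can be checked independently by ordinary perturbation theory around the relative wave function $e^{-r^2/2}/r$. The coefficient of $\eta^2$ is then
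\begin{equation}
-\frac32-1+\frac27-\frac{21}{50}-\frac{64}{4725}S_4-\frac23-\frac{32}{15}S_2\,,\qquad
S_l=\frac{(l!)^2}{\sqrt\pi}\sum_{n\ge0}\frac{(\frac12)_n^2}{n!\,\Gamma(n+l+\frac32)(2n+5)}\,.
\end{equation}
The terms come, in order, from the c.m. energy, the factor $\bar c$, the sextic term, the $s$- and $g$-wave parts of the quartic term, and the $s$- and $d$-wave parts of the channel coupling. With $S_2\approx0.14486$ and $S_4\approx1.289$ the sum is $-3.627$, in agreement with Eq.~(\ref{eq:Eunit}).

\section{Comparison to experiment}

The $^7$Li experiment~\cite{Amato} used $V_0=35$, for which $\eta=0.0211$, $E_\text{r}/h=25.1$~kHz and $\ell_\text{eff}\approx0.136\,d$. We do not refit its data. The numbers below are direct evaluations of the formulas above.

We first determine the error of the effective harmonic model for a contact interaction. With $y=U_\text{eh}/(2\hbar\omega_\text{eff})$ and $\eta\hbar\omega=E_\text{r}/4$, the first order of Eq.~(\ref{eq:main}) gives
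\begin{equation}\label{eq:dev}
U-U_\text{eh}=-\frac3{20}E_\text{r}\left[y(1+4y)+(1-2y)\frac{f(y)}{f'(y)}\right]+O(\eta E_\text{r})\,.
\end{equation}
At fixed $a_S/\ell_\text{eff}$ the absolute error of Eq.~(\ref{eq:eh}) therefore does not vanish in a deep lattice. At unitarity it tends to $3E_\text{r}/40$. The error of Eq.~(\ref{eq:main}) is $O(E_\text{r}/V_0)$.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$ & $a_S/\ell_\text{eff}$ & $\Delta$ & $U/U_\text{eh}-1$, first order & $U/U_\text{eh}-1$, Eq.~(\ref{eq:main})\\
\hline
$-0.5$ & $\infty$ & $-0.972$ & $+0.63\%$ & $+0.79\%$\\
$-0.125$ & $-0.356$ & $-0.087$ & $+0.34\%$ & $+0.43\%$\\
$0.15$ & $0.372$ & $-0.120$ & $-0.60\%$ & $-0.75\%$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Correction to the effective harmonic model for a contact interaction at $V_0=35$. The last two rows correspond to $a_S\approx\mp0.05\,d$.}
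\end{table}

Table~\ref{tab} gives the size of the correction. At $a_S\approx0.05\,d$ it is $0.75\%$ in magnitude. This agrees with the maximal deviation of about $0.8\%$ that Ref.~\cite{Secker} found by diagonalization. At this point $U/h\approx81$~kHz, so the correction is $0.6$~kHz, six times the systematic uncertainty of the experiment.

In each row the second-order contribution is about a quarter of the first. If the next terms decrease similarly, the truncation error is about $0.05\%$, or $40$~Hz at $a_S=0.05\,d$. This figure is an estimate, because we have not computed the constant $K$. It also leaves out the action of the lattice within the range of the potential and on its van der Waals tail, which Eq.~(\ref{eq:eh}) neglects as well.

The correction affects fitted resonance positions. For a contact interaction $\Delta\simeq-5.741\,\nu^2$ at small $\nu$, and Eq.~(\ref{eq:main}) gives
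\begin{equation}
\lim_{a_S\to0}2\hbar\omega_\text{eff}\left(\frac1U-\frac1{U_\text{eh}}\right)=\frac35(2+\ln2)\,\eta+19.53\,\eta^2+O(\eta^3)\approx0.043\,.
\end{equation}
The corresponding offset between the effective harmonic model and the linear Hubbard formula is $-2(1-\ln2)=-0.614$. Each offset acts as a constant added to $1/a_S$, and so displaces the apparent pole of $a_S(B)$. The anharmonic terms thus undo about $7\%$ of the harmonic correction. Reference~\cite{Secker} moved the three broad resonances upward by $0.2$ to $0.7$~G and attributed this mainly to the harmonic correction. We therefore expect a refit to lower them by roughly $0.02$ to $0.05$~G, which is comparable to the quoted uncertainties of $0.02$ to $0.04$~G.

For the narrow resonance near $845$~G, Ref.~\cite{Secker} reported a slightly underestimated width and pointed to the limits of the contact model. In our result the excited c.m. channels enter only through $\tilde\alpha_1$ in Eq.~(\ref{eq:Delta}). To first order in the energy-dependent scattering length $a(k)=-\tan\delta(k)/k$, Eq.~(\ref{eq:main}) becomes
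\begin{equation}
U\simeq\frac{4\pi\hbar^2}{m}\left(\int w_0^4\,dx\right)^3\left[\left(1-\frac3{512V_0}\right)a(k_0)+\frac3{512V_0}\,a(k_1)\right].
\end{equation}
Matching each channel at its own energy thus transfers a fraction of about $2\times10^{-4}$ of the resonance strength to a satellite, displaced by about $2\hbar\omega$ in detuning. Away from that satellite the effect is far below the error budget of Ref.~\cite{Secker}, so it is an unlikely cause of the discrepancy in the width.

\section{Conclusion and outlook}

We have reduced the two-atom problem in a deep cubic lattice to one closed-form matching condition at every order in $V_0^{-1/2}$. Its error is bounded by Eq.~(\ref{eq:bound}), independently of the width of the Feshbach resonance. The explicit second-order form, Eq.~(\ref{eq:main}), gains two orders over the effective harmonic model and explains the numerically observed error of that model. At the depth used for $^7$Li its estimated truncation error is below the experimental uncertainty.

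The expansion is asymptotic. Shallow lattices and the crossings excluded by Eq.~(\ref{eq:nonres}) still call for numerical methods such as those of Refs.~\cite{Buchler,Wall,Adlong}. A natural next step is to repeat the coupled-channels fit of the $^7$Li data with Eq.~(\ref{eq:main}). Measurements at several depths with fixed $a_S/\ell_\text{eff}$ would also test the depth-independent offset predicted by Eq.~(\ref{eq:dev}).

\end{document}
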